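\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Weighted Birkhoff sums]{Convergence or a universal gap for weighted Birkhoff sums in infinite ergodic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of a summation kernel and an infinite ergodic transformation for which the pointwise ergodic theorem holds with normalizing constants. It holds exactly when the kernel is even and continuous, like those of Fej\'er and Abel, and the transformation is a lacunary dyadic tower. For every other kernel it fails with a universal gap.
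\end{abstract}

\maketitle

\section{Introduction}

By an \emph{infinite system} we mean an invertible, conservative, ergodic, measure preserving transformation $(X,\BB,m,T)$ of a standard $\sigma$-finite space with $m(X)=\infty$. Its Birkhoff sums $S_n(f):=\sum_{0\le k<n}f\circ T^k$ cannot be normalized by constants.

\begin{thm*}[Aaronson \cite{A77}, {\cite[Theorem 2.4.2]{A97}}]
For an infinite system, $0\le f\in L_1(m)$ and constants $a_n>0$, either $\varliminf S_n(f)/a_n=0$ a.e.\ or $\varlimsup S_n(f)/a_n=\infty$ a.e.
\end{thm*}

The symmetric sums $\Sigma_n(f):=\sum_{|k|<n}f\circ T^k$ come closer to an ergodic theorem. Maucourant and Schapira \cite{MS} and Aaronson, Kosloff and Weiss \cite{AKW} gave examples in which $\Sigma_n(f)/a_n$ stays between two positive constants. However, a positive finite limit is impossible \cite{AKW}, and Kosloff \cite{K} showed that the ratio of the lower and upper limits is at most $10001/10002$. Convergence can be recovered for some systems by a logarithmic average over unboundedly many time scales. These are the second order ergodic theorems of \cite{ADF,F}.

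The purpose of this paper is to decide when a summation method which works at a single time scale has an ergodic theorem. A \emph{kernel} is a function $w:\RR\to[0,\infty)$ of bounded variation, whose value at each point lies between its one sided limits there, and such that
\[
w(\pm\infty)=0,\qquad \int|u|\,|dw|(u)<\infty,\qquad w(0+)+w(0-)>0 .
\]
Its weighted Birkhoff sums are
\[
W_t(f):=\sum_{k\in\ZZ}w(k/t)\,f\circ T^k\qquad(t>0).
\]
The kernels $1_{[0,1)}$ and $1_{(-1,1)}$ give $S_n$ and $\Sigma_n$. The Fej\'er kernel $(1-|u|)_+$ gives $(\Sigma_1+\dots+\Sigma_n)/n$, and $e^{-|u|}$ gives two sided Abel sums.

Let $0<m(\Omega)<\infty$, and let $\varphi_\Omega$ and $T_\Omega$ be the first return time and the induced transformation. We call $T$ a \emph{lacunary dyadic tower} if for some such $\Omega$ there are a factor map $\pi$ from $T_\Omega$ onto the adding machine on $\{0,1\}^\NN$, positive integers $d_j$ with $d_{j+1}/d_j\to\infty$, and numbers $\epsilon_j\to0$, so that
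\[
|\varphi_\Omega(y)-d_j|\le\epsilon_jd_j\quad\text{whenever the first zero of $\pi(y)$ is in place $j$.}
\]
For example, take the tower of heights $j!$ over the adding machine, or over its product with any Bernoulli shift. Towers over the adding machine go back to Hajian and Kakutani \cite{HK} and Aaronson \cite{A79}.

\begin{thm}\label{thm:main}
For a kernel $w$ and an infinite system $T$ the following are equivalent.
\begin{enumerate}
\item[(a)] There are constants $a_n\to\infty$ such that for every $f\in L_1(m)$,
\[
\frac{1}{a_n}\sum_{k\in\ZZ}w(k/n)\,f\circ T^k\xrightarrow[n\to\infty]{}\int_Xf\,dm\quad a.e.
\]
\item[(b)] $w$ is even and continuous, and $T$ is a lacunary dyadic tower.
\end{enumerate}
\end{thm}

Thus a single Ces\`aro average of the symmetric sums can restore the pointwise ergodic theorem in infinite measure. The systems for which this happens are the same for all even continuous kernels. For the remaining kernels the failure is uniform over all systems.

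\begin{thm}\label{thm:gap}
For every kernel $w$ there is $\epsilon(w)>0$ with the following property. Let $T$ be an infinite system, and let $0\le f\in L_1(m)$ and $a_n\to\infty$ satisfy $0<\varliminf W_n(f)/a_n<\infty$ a.e. If $w$ is not even, or $w$ is not continuous, or $(a_n)$ is regularly varying, then
\[
\frac{\varliminf_{n\to\infty}W_n(f)/a_n}{\varlimsup_{n\to\infty}W_n(f)/a_n}\le1-\epsilon(w)\quad a.e.
\]
\end{thm}

\begin{rem}
The constant $\epsilon(w)$ is obtained by compactness and is not explicit. We do not settle the question, raised in \cite{AKW,K}, of the best constant for the particular kernel $1_{(-1,1)}$.
\end{rem}

As in \cite{AKW,K}, we use Egorov's theorem to work on a single orbit. We then rescale the orbit and pass to a limit measure on $\RR$, a large scale version of the tangent measures of Preiss \cite{P}. The main step is a rigidity theorem for these limits. For interval kernels, related questions were studied by Mattila \cite{M} and by Kirchheim and Preiss \cite{KP}. A general kernel need not be symmetric or satisfy a Tauberian condition, and we deal with it by comparing the Mellin transforms of two different limit measures. The last section has applications to random walks along orbits and to horocyclic flows.

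\subsubsection*{Notation}
\begin{itemize}
\item $\cF_+$ is the collection of sets of positive finite measure.
\item $S_t$ and $\Sigma_t$ are defined for real $t$ by the same formulas, and $S_t^-:=\Sigma_t-S_t$. For a sequence $(a_n)$ we put $a(t):=a_{\lfloor t\rfloor}$.
\item $a\sim b$ means $a/b\to1$, and $a\asymp b$ means that $a/b$ is eventually bounded above and below by positive constants. We use the convention $a/\infty=0$.
\item A \emph{$B$-time} of $x$ is an integer $k$ with $T^kx\in B$.
\item $w^+$ and $w^-$ are $w$ with its value at $0$ replaced by $w(0+)$ and $w(0-)$.
\item $u_+^z$ equals $u^z$ for $u>0$ and $0$ for $u\le0$.
\item Convergence of measures on $\RR$ is vague convergence.
\end{itemize}

\section{Preliminaries}

A kernel $w$ is fixed from now on.

\subsubsection*{Three elementary facts}
\begin{enumerate}
\item There are $c_0,u_0>0$ such that $w^+\ge c_0$ on $[0,u_0]$ or $w^-\ge c_0$ on $[-u_0,0]$. When using this we treat the first case. The second is its mirror image.
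\item $w(y)\le|dw|\{u:|u|\ge|y|\}$, which is an integrable nonincreasing function of $|y|$. Hence $w(y)=O(1/|y|)$, and the series $W_t(f)$ converges absolutely a.e. By Fubini's theorem, if a measure satisfies $\mu[-R,R]\le CR$ for all $R\ge1$, then for $R\ge1$
\begin{equation}\label{eq:tail}
\int_{|y|\ge R}w\,d\mu\le C\eta(R),\qquad\eta(R):=\int_{|u|\ge R}|u|\,|dw|(u)\xrightarrow[R\to\infty]{}0 .
\end{equation}
\item For $A\in\BB$ and $|t-s|\le1$,
\begin{equation}\label{eq:bdd}
|W_t(1_A)\circ T-W_t(1_A)|,\ \ |W_t(1_A)-W_s(1_A)|\ \le\int(1+|u|)\,|dw|(u).
\end{equation}
For the second bound, note that a given $u$ lies between $k/t$ and $k/s$ for at most $1+|u|$ integers $k$.
\end{enumerate}

\subsubsection*{Reduction to one indicator function}

\begin{lem}\label{lem:ratio}
Let $T$ be an infinite system and $a_n\to\infty$. Suppose that for some $0\le f\in L_1(m)$ with $\int f\,dm>0$, $\varlimsup W_n(f)/a_n$ is finite on a set of positive measure. Then there are constants $0\le\lambda\le\Lambda<\infty$ such that for every $0\le g\in L_1(m)$, a.e.,
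\[
\varliminf_{t\to\infty}\frac{W_t(g)}{a(t)}=\lambda\int g\,dm,\qquad\varlimsup_{t\to\infty}\frac{W_t(g)}{a(t)}=\Lambda\int g\,dm .
\]
The limits are the same along the integers.
\end{lem}

\begin{proof}
Choose $B\in\cF_+$, $l\ge1$ and $\gamma,M>0$ such that on $B$ we have $f\circ T^l\ge\gamma$ and $W_n(f)\le Ma_n$ for all $n\ge M$. Then a point of $B$ has at most $Ma_n/(c_0\gamma)$ $B$-times in $[0,u_0n-l]$. By starting from the first visit, every orbit segment of this length has at most that many visits to $B$. Fix $A\in\cF_+$. By Hopf's ratio ergodic theorem, for a.e.\ $x$ and all large $t$,
\begin{equation}\label{eq:lin}
\Sigma_{Rt}(1_A)(x)\le CRa(t)\quad\text{for all }R\ge1 .
\end{equation}

Let $g_0:=g-\frac{\int g\,dm}{m(A)}1_A$. By Hopf's theorem again, for a.e.\ $x$ and every $\epsilon>0$ there is $C_\epsilon$ with $|\sum_{k=1}^jg_0(T^{\pm k}x)|\le\epsilon\Sigma_j(1_A)(x)+C_\epsilon$ for all $j$. Summation by parts gives
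\[
|W_t(g_0)(x)|\le\|w\|_\infty|g_0(x)|+2\int\big(\epsilon\Sigma_{|u|t}(1_A)(x)+C_\epsilon\big)\,|dw|(u).
\]
So $W_t(g_0)=o(a(t))$ a.e.\ by \eqref{eq:lin}, and it is enough to consider $g=1_A$. By \eqref{eq:bdd} its two limits are invariant, hence constant, and can be computed along the integers. They are finite by \eqref{eq:tail} and \eqref{eq:lin}.
\end{proof}

\section{Rigidity of balanced measures on a half line}\label{sec:bal}

Let $\mu\ne0$ be a Radon measure on $\RR$ with $\mu[-R,R]=O(R)$ as $R\to\infty$. Put
\[
\psi^\pm_r(\mu,x):=\int w^\pm\Big(\frac{y-x}{r}\Big)\,d\mu(y).
\]
We call $\mu$ \emph{balanced} if there is a function $h$, its \emph{profile}, such that for every $x\in\supp\mu$,
\[
\psi_r^+(\mu,x)=\psi_r^-(\mu,x)=h(r)\quad\text{for a.e. }r>0 .
\]
Let $\cL$ be the set of balanced measures with $\min\supp\mu=0$, and $\cR$ the set of those with $\max\supp\mu=0$. Both sets are invariant under dilations and under multiplication by positive constants.

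\begin{thm}\label{thm:rigid}
Suppose that each of $\cL$ and $\cR$ contains a measure whose support has more than one point. Then $w(u)=w(-u)$ for a.e.\ $u$, and every measure in $\cL\cup\cR$ consists of one atom or of two equal atoms.
\end{thm}

Lemmas \ref{lem:hom} and \ref{lem:limit} give compactness. Lemma \ref{lem:growth} uses it to find a measure of maximal growth, and Lemma \ref{lem:mellin} is the identity which will force that growth to be bounded.

\begin{lem}\label{lem:hom}
There is $C=C(w)$ with the following property. Let $\mu$ be balanced, and let $x\in\RR$ satisfy $\psi^+_r(\mu,x)=h(r)$ for a.e.\ $r$. Then
\[
\mu(I)\le C\mu[x-|I|,x+|I|]
\]
for every interval $I$ of positive length. In particular $x\in\supp\mu$. Also, $h$ does not vanish almost everywhere.
\end{lem}

\begin{proof}
Let $M(r)>0$ be the supremum of the masses of intervals of length $r$. If a closed interval $I$ of length $u_0r$ meets $\supp\mu$ and $x'$ is its first point in the support, then $c_0\mu(I)\le\psi^+_{r'}(\mu,x')$ for all $r'\ge r$. Hence
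\[
M(r)\le\frac Cr\int_r^{2r}h(r')\,dr'<\infty .
\]
By \eqref{eq:tail}, for $R\ge1$ and a.e.\ $r'\in[r,2r]$,
\[
h(r')=\psi^+_{r'}(\mu,x)\le\|w\|_\infty\,\mu[x-2Rr,x+2Rr]+5\eta(R)M(r).
\]
Fix $R$ with $5C\eta(R)\le\frac12$. Then $M(r)\le2C\|w\|_\infty\,\mu[x-2Rr,x+2Rr]$, and the lemma follows from $M(2Rr)\le(2R+1)M(r)$.
\end{proof}

\begin{lem}\label{lem:limit}
Let $\mu_n$ be Radon measures, $E_n$ closed sets containing $0$, and $p_n\in[\frac12,1]$. Suppose that:
\begin{enumerate}
\item[(i)] for some $C$, $\mu_n[-C,C]\ge1/C$ and $\mu_n[-R,R]\le CR$ for all $R\ge1$;
\item[(ii)] for each $R$, $\mu_n(I\cap E_n)-p_n\mu_n(I)\to0$ uniformly over intervals $I\subset[-R,R]$;
\item[(iii)] there are $K_n\to1$ and $\theta_n\to0$ such that for all $x,x'\in E_n$ and all signs $\sigma,\sigma'$, we have $\psi_r^\sigma(\mu_n,x)\le K_n\psi_r^{\sigma'}(\mu_n,x')$ for a.e.\ $r\ge\theta_n$.
\end{enumerate}
Then along a subsequence $\mu_n$ converges to a balanced measure $\mu$, and $\psi_r^\pm(\mu_n,0)\to h(r)$ for a.e.\ $r$. Along this subsequence, each point of $\supp\mu$ is a limit of points $x_n\in E_n$, and each finite limit point of a sequence $x_n\in E_n$ belongs to $\supp\mu$.
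\end{lem}

\begin{proof}
By (i) we may assume that $\mu_n\to\mu\neq0$. If $x_n\to x$ and $\mu\{x\}=0$, then
\begin{equation}\label{eq:conv}
\psi_r^\pm(\mu_n,x_n)\to\psi_r^\pm(\mu,x)\quad\text{for all but countably many }r .
\end{equation}
Indeed, $w((\cdot-x)/r)$ is continuous $\mu$-a.e.\ except for countably many $r$, and the tails are uniformly small by \eqref{eq:tail}.

Let $x\in\supp\mu$. By (ii), each neighbourhood of $x$ meets $E_n$ for large $n$. Choose closed intervals $J_n$ centred at $x$, which shrink to $x$ so slowly that they meet $E_n$ and $\mu_n(J_n)\to\mu\{x\}$. Let $x_n:=\min(E_n\cap J_n)$. By (ii), the part of $J_n$ to the left of $x_n$ has mass $o(1)$. So $J_n$ contributes $w(0+)\mu\{x\}+o(1)$ to $\psi^+_r(\mu_n,x_n)$. The argument for \eqref{eq:conv} applies to the restriction of $\mu_n$ to $\RR\setminus J_n$, and we get $\psi_r^+(\mu_n,x_n)\to\psi_r^+(\mu,x)$ for a.e.\ $r$. The points $\max(E_n\cap J_n)$ do the same for $\psi^-$.

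It follows from (iii) that $\mu$ is balanced, and that $\psi_r^\pm(\mu_n,x_n)\to h(r)$ for a.e.\ $r$ for any sequence $x_n\in E_n$. If such a sequence had a limit point $x\notin\supp\mu$, then \eqref{eq:conv} would give $\psi_r^+(\mu,x)=h(r)$ a.e., contrary to Lemma \ref{lem:hom}.
\end{proof}

If $\mu_n\in\cL$ and $\mu_n[0,1]=1$, then (i) holds by Lemma \ref{lem:hom}. Taking $E_n=\supp\mu_n$ and $p_n=1$, we see that a subsequence converges to a measure in $\cL$.

\begin{lem}\label{lem:growth}
If $\cL$ and $\cR$ are nonempty, then there is $s=s(\cL)\in[0,1)$ such that every $\mu\in\cL$ satisfies $\mu[0,R]=O(R^{s+\epsilon})$ for all $\epsilon>0$, and some $\mu\in\cL$ satisfies $\mu[0,R]\ge R^s/2$ for all $R\ge1$. There is a similar exponent $s(\cR)$.
\end{lem}

\begin{proof}
Let $v_n:=\sup_{\mu\in\cL}\log_2(\mu[0,2^n]/\mu[0,1])$. This sequence is subadditive by dilation invariance, and $0\le v_n\le n+C$ by Lemma \ref{lem:hom}. Put $s:=\lim v_n/n\in[0,1]$. The upper bound follows.

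For each $N$ there is $\mu_N\in\cL$ with $\mu_N[0,1]=1$ and $\mu_N[0,2^k]\ge2^{k(s-1/N)}$ for $1\le k\le N$. Otherwise every normalized measure in $\cL$ would violate this for some $k\le N$. Applying that to successive dilates would give $v_n\le n(s-1/N)+N$, which is false for large $n$. A limit $\mu\in\cL$ of the $\mu_N$ has $\mu[0,2^k]\ge2^{ks}$ for all $k\ge0$, as required.

Suppose that $s=1$. This $\mu$ also satisfies $\mu(I)\le C|I|$ for $|I|\ge1$, by Lemma \ref{lem:hom}. So a limit $\nu\in\cL$ of the measures $\mu(n\,\cdot)/\mu[0,n]$ has a bounded density $g$. At every Lebesgue point $x$ of $g$,
\[
\psi_r^\pm(\nu,x)/r\xrightarrow[r\to0]{}g(x)\int w .
\]
Since $\nu$ is balanced, $g$ equals a constant $\gamma>0$ a.e.\ on $\supp\nu$, and $h(r)/r$ has the essential limit $\gamma\int w$. But $h(r)=\psi_r^+(\nu,0)\le\gamma r\int_0^\infty w$. Therefore $w^-$ vanishes on $(-\infty,0]$. Then the profile of a measure in $\cR$ vanishes a.e., contrary to Lemma \ref{lem:hom}.
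\end{proof}

Now let $\mu$ be balanced with $\mu[-R,R]=O(R^s)$ for some $s\in[0,1)$, and let $x<x'$ be points of $\supp\mu$. Define
\begin{align*}
P(z)&:=\int\big[(y-x)_+^z-(y-x')_+^z\big]\,d\mu(y),\\
Q(z)&:=\int\big[(x'-y)_+^z-(x-y)_+^z\big]\,d\mu(y).
\end{align*}
The integrands are $O(|y|^{\re z-1})$ at infinity. So $P$ and $Q$ are continuous on the strip $0\le\re z<1-s$ and holomorphic in its interior. Let $\rho_\pm$ be the finite signed measures on $(0,\infty)$ with $w(\pm u)=\rho_\pm[u,\infty)$ for a.e.\ $u>0$, and put $\hat\rho_\pm(\tau):=\int u^{-i\tau}d\rho_\pm(u)$.

\begin{lem}\label{lem:mellin}
In this situation $\mu\{x\}=\mu\{x'\}$, and
\begin{equation}\label{eq:mellin}
\hat\rho_+(\tau)P(i\tau)=\hat\rho_-(\tau)Q(i\tau)\qquad(\tau\in\RR).
\end{equation}
If $(P_1,Q_1)$ and $(P_2,Q_2)$ come from two such triples $(\mu,x,x')$, possibly with different measures, then on their common strip
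\begin{equation}\label{eq:det}
P_1Q_2=P_2Q_1 .
\end{equation}
\end{lem}

\begin{proof}
As $r\to0$, $\psi_r^\pm(\mu,x)\to w(0\pm)\mu\{x\}$. This gives $\mu\{x\}=\mu\{x'\}$. Let $w^\circ$ be $w$ with its value at $0$ replaced by $0$, and put
\[
g_y(v):=w^\circ\big((y-x)e^{-v}\big)-w^\circ\big((y-x')e^{-v}\big).
\]
Since the two atoms cancel, $\int g_y(v)\,d\mu(y)=0$ for a.e.\ $v\in\RR$.

For $b>0$, the derivative of $v\mapsto w(\pm be^{-v})$ is the image of $\rho_\pm$ under $u\mapsto\log(b/u)$. Therefore
\begin{equation}\label{eq:ft}
\begin{split}
\int e^{i\tau v}dg_y(v)={}&\hat\rho_+(\tau)\big[(y-x)_+^{i\tau}-(y-x')_+^{i\tau}\big]\\
&-\hat\rho_-(\tau)\big[(x'-y)_+^{i\tau}-(x-y)_+^{i\tau}\big].
\end{split}
\end{equation}
Write $\int g_y\,d\mu(y)=G_1+G_2$, where $G_1$ is the integral over $J:=[x-1,x'+1]$. The variations of the $g_y$ are uniformly bounded, so $G_1'$ is a finite measure. For $y\notin J$, $g_y$ is the difference between a function of bounded variation and its translate by $\log\frac{y-x}{y-x'}$. Thus $\|g_y\|_{L_1(\RR)}=O(1/(1+|y|))$. This is $\mu$-integrable, so $G_2\in L_1(\RR)$.

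In both cases Fubini's theorem shows that the Fourier transform of the distribution $G_i'$ is a continuous function, obtained by integrating \eqref{eq:ft} over the corresponding set of $y$. Since $G_1+G_2=0$, this proves \eqref{eq:mellin}.

We have $\hat\rho_\pm(0)=w(0\pm)$, so the vector $(\hat\rho_+(\tau),\hat\rho_-(\tau))$ is nonzero for small $\tau$. By \eqref{eq:mellin}, $P_1Q_2-P_2Q_1$ vanishes on an interval of the imaginary axis. By Schwarz reflection it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We first show that the measures in $\cL\cup\cR$ are finite. After a reflection we may assume that $s:=s(\cL)\ge s(\cR)$. Take $\nu\in\cR$ with $-1\in\supp\nu$, and form $P_2,Q_2$ from $(\nu,-1,0)$. For $0<\alpha<1-s$,
\[
0\le P_2(\alpha)\le\nu[-1,0],\qquad Q_2(\alpha)\ge\big((3/4)^\alpha-(1/4)^\alpha\big)\,\nu[-5/4,-3/4].
\]
So $P_2/Q_2$ stays bounded as $\alpha\uparrow1-s$.

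Let $\mu\in\cL$ and $0<b\in\supp\mu$, and form $P_1,Q_1$ from $(\mu,0,b)$. Then $Q_1(\alpha)\le b^\alpha\mu[0,b]$. By \eqref{eq:det}, $P_1(\alpha)$ also stays bounded as $\alpha\uparrow1-s$. Since $P_1(\alpha)\ge\alpha b\int_{y>b}y^{\alpha-1}d\mu$, Fatou's lemma gives
\[
\int_{y>1}y^{-s}\,d\mu(y)<\infty\quad\text{for every }\mu\in\cL .
\]
If $s>0$ this implies $\mu[0,R]=o(R^s)$, contrary to Lemma \ref{lem:growth}. Thus $s(\cL)=s(\cR)=0$, and every measure in $\cL$ is finite. By symmetry so is every measure in $\cR$. By Lemma \ref{lem:hom} their supports are compact.

Next let $\mu$ be balanced, with $\min\supp\mu=0$ and $\max\supp\mu=1$. Suppose that the support contains a point $b\in(0,1)$. Form $P_1,Q_1$ from $(\mu,0,b)$ and $P_2,Q_2$ from $(\mu,0,1)$. These are holomorphic for $\re z>0$, so \eqref{eq:det} holds for all $\alpha>0$. It reads
\[
1-\frac{\int(y-b)_+^\alpha\,d\mu}{\int y^\alpha\,d\mu}=\frac{\int(b-y)_+^\alpha\,d\mu}{\int(1-y)^\alpha\,d\mu}.
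\]
As $\alpha\to\infty$ both numerators decay exponentially, while the $\alpha$-th roots of the denominators tend to $1$. This gives $1=0$. So $\supp\mu=\{0,1\}$, and the two atoms have the same mass $c$ by Lemma \ref{lem:mellin}.

Finally, by hypothesis such a measure exists. For it $P=Q=c$, so $\hat\rho_+=\hat\rho_-$ by \eqref{eq:mellin}. Hence $\rho_+=\rho_-$.
\end{proof}

For Theorem \ref{thm:main} we also need a statement about measures which are not carried by a half line. The second paragraph of its proof is a special case of results of Kirchheim and Preiss \cite{KP}, to whom the use of analyticity is due.

\begin{lem}\label{lem:even}
If $w$ is even, then a balanced measure with $\mu[-R,R]=O(\sqrt R)$ consists of one atom or of two equal atoms.
\end{lem}

\begin{proof}
Let $x<x'$ be in $\supp\mu$. By \eqref{eq:mellin}, $P=Q$ on an interval of the imaginary axis, and hence on the strip. For $0<\re z<\frac12$, Fubini's theorem gives the absolutely convergent integral
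\[
0=P(z)-Q(z)=z\int_0^\infty r^{z-1}\big(\mu[x'-r,x'+r]-\mu[x-r,x+r]\big)\,dr .
\]
By uniqueness for the Mellin transform, $\mu[x-r,x+r]$ does not depend on $x\in\supp\mu$.

For every $r>0$, the real analytic function $x\mapsto\int e^{-(y-x)^2/r}d\mu(y)$ is therefore constant on $\supp\mu$. If the support had an accumulation point, these functions would be constant and $\mu$ would be a multiple of Lebesgue measure. So the support is discrete, the atoms are equal, and all of them have the same list of distances to the other atoms, counted with multiplicity. Suppose that there is more than one atom, and let $d$ be the least distance. If it occurs twice in the list, then $\mu$ is periodic, which the growth bound excludes. So the atoms come in pairs at distance $d$. Let $g,g'\in(d,\infty]$ be the gaps on the two sides of a pair. Comparing the second distances gives $\min(g,d+g')=\min(g',d+g)$, whence $g=g'$. Since $\mu$ is not periodic, both gaps are infinite.
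\end{proof}

\section{From a single orbit to a balanced measure}\label{sec:orbit}

In this section $T$ is an infinite system, $A\in\cF_+$, $a_n\to\infty$, and for some $K\in[1,2)$
\begin{equation}\label{eq:K}
1\le\varliminf_{t\to\infty}\frac{W_t(1_A)}{a(t)}\le\varlimsup_{t\to\infty}\frac{W_t(1_A)}{a(t)}\le K\quad a.e.
\end{equation}
Let $W^\pm_t$ be the sums formed with $w^\pm$. By Egorov's theorem and \eqref{eq:bdd}, there are $B\subset A$ with $p:=m(B)/m(A)\ge\frac12$ and numbers $K(t)\to K$ such that for large $t$,
\begin{equation}\label{eq:egorov}
K(t)^{-1}a(s)\le W^\pm_s(1_A)(y)\le K(t)a(s)\qquad(y\in B,\ s\ge t).
\end{equation}
Call $x\in B$ \emph{admissible} if it has infinitely many $B$-times of each sign and
\begin{align*}
\tag{A1}&\frac{S_n(1_B)(x)}{S_n(1_A)(x)}\to p\quad\text{and}\quad\frac{S^-_n(1_B)(x)}{S^-_n(1_A)(x)}\to p;\\
\tag{A2}&\varliminf_{n\to\infty}\frac{S_n(1_A)(x)}{a_n}=\varliminf_{n\to\infty}\frac{S^-_n(1_A)(x)}{a_n}=0 .
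\end{align*}
Almost every $x\in B$ is admissible. Here (A1) is Hopf's theorem, and (A2) follows from \eqref{eq:lin} and Aaronson's theorem for $T$ and $T^{-1}$. For an admissible $x$ put $N(t):=\Sigma_t(1_A)(x)$ and
\[
\mu_t:=\frac1{a(t)}\sum_{k\in\ZZ}1_A(T^kx)\,\delta_{k/t},\qquad E_t:=\{k/t:\ T^kx\in B\}.
\]

We check the conditions of Lemma \ref{lem:limit} for large $t$.
\begin{itemize}
\item By \eqref{eq:egorov}, an interval of length $u_0t$ contains at most $2a(t)/c_0$ $B$-times. By (A1), $\mu_t[-R,R]\le CR$ for all $R\ge1$. Since $\int w\,d\mu_t\ge\frac12$, the rest of (i) follows from \eqref{eq:tail}. The constant depends only on $w$.
\item Condition (ii) holds as $t\to\infty$, by (i) and (A1).
\item By \eqref{eq:egorov}, the inequality in (iii) holds with the constant $K(\sqrt t)^2$ for \emph{every} $r\ge1/\sqrt t$.
\end{itemize}
Condition (i) at the scales $t$ and $t/2C$ gives $a(t)\le CN(2Ct)\le C'a(t/2C)\le C''N(t)$. Hence, for large $t$ and a larger $C$,
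\begin{equation}\label{eq:doub}
a(t)\asymp N(t),\qquad N(Rt)\le CRN(t)\quad(R\ge1).
\end{equation}

The next lemma is where we use that the measure is infinite.

\begin{lem}\label{lem:edge}
For every $L\ge1$ there are arbitrarily large $t$ with $1\in E_t$ and $\mu_t[-L,0]<1/L$. There are also arbitrarily large $t$ with $-1\in E_t$ and $\mu_t[0,L]<1/L$.
\end{lem}

\begin{proof}
By (A2) and \eqref{eq:doub}, $S_n^-(1_A)(x)=o(N(n/L))$ along some sequence $n\to\infty$. Let $t$ be the last $B$-time in $[0,n/L]$. Then $t\to\infty$ and $1\in E_t$. By (A1), along this sequence,
\[
S_t(1_A)(x)\sim S_{n/L}(1_A)(x)\sim N(n/L).
\]
Since $Lt\le n$, the number of $A$-times in $[-Lt,0]$ is $o(N(t))=o(a(t))$. The second statement is symmetric.
\end{proof}

\begin{prop}\label{prop:two}
Suppose that for each $n$ we are given a system satisfying \eqref{eq:K} with a constant $K_n$, and an admissible point in it, where $K_n\to1$. Then $w$ is even and continuous. Moreover one can choose $t_n$, beyond any prescribed thresholds, so that a subsequence of the measures $\mu_{t_n}$ (formed in the $n$-th system) converges to $c(\delta_0+\delta_1)$ for some $c>0$.
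\end{prop}

\begin{proof}
Choose $t_n$ by the first part of Lemma \ref{lem:edge} with $L=n$, and so large that Lemma \ref{lem:limit} applies to $\mu_{t_n}$ and $E_{t_n}$. Pass to a convergent subsequence. Its limit $\mu$ is balanced and $\{0,1\}\subset\supp\mu\subset[0,\infty)$. In the same way we obtain a measure in $\cR$ with $-1$ in its support. By Theorem \ref{thm:rigid}, $\mu=c(\delta_0+\delta_1)$ and $w(u)=w(-u)$ a.e. In particular $w$ is continuous at $0$. It remains to show that $w(u-)=w(u+)$ for each $u>0$.

Let $J_n=[\alpha_n,\beta_n]$ and $J_n'=[\alpha_n',\beta_n']$ be the convex hulls of $E_{t_n}\cap[-\frac13,\frac13]$ and $E_{t_n}\cap[\frac23,\frac43]$. By Lemma \ref{lem:limit} they shrink to $0$ and $1$. By (ii) each has mass $c+o(1)$, and the restriction of $\mu_{t_n}$ to the rest of the line tends to $0$. We may assume that $a(t_n)\to\infty$, so that single points have mass $o(1)$. By symmetry we may also assume that $|J_n'|\le|J_n|$ along the subsequence.

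Put $r_n:=(\beta_n'-\beta_n)/u$, so that $r_n\to1/u$. For $y$ in the interior of $J_n'$,
\[
\frac{y-\beta_n}{r_n}<u<\frac{y-\alpha_n}{r_n},
\]
and both sides tend to $u$ uniformly. Using \eqref{eq:tail} for the tails, we get
\begin{align*}
\psi^+_{r_n}(\mu_{t_n},\beta_n)&\to c\,(w(0)+w(u-)),\\
\psi^+_{r_n}(\mu_{t_n},\alpha_n)&\to c\,(w(0)+w(u+)).
\end{align*}
Since $\alpha_n,\beta_n\in E_{t_n}$ and (iii) holds at the radius $r_n$, the two limits are equal.
\end{proof}

\section{Proof of Theorem \ref{thm:gap}}

Suppose that no $\epsilon(w)$ exists. Then there is a sequence of counterexamples whose ratios tend to $1$. By Lemma \ref{lem:ratio}, after multiplying their normalizing sequences by constants, they satisfy \eqref{eq:K} with $K_n\to1$. By Proposition \ref{prop:two}, $w$ is even and continuous.

So each of the normalizing sequences is regularly varying. By \eqref{eq:doub} the index $\gamma_n$ of the $n$-th one lies in $[0,1]$, and we may assume that $\gamma_n\to\gamma$. Take $t_n$ in Proposition \ref{prop:two} so large that $|a(rt_n)/a(t_n)-r^{\gamma_n}|<1/n$ for $r\in[1/n,n]$. By \eqref{eq:egorov} and Lemma \ref{lem:limit}, the profile of $c(\delta_0+\delta_1)$ is $r^\gamma$. That is,
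\[
c\,(w(0)+w(1/r))=r^\gamma\qquad(r>0).
\]
The left side tends to $cw(0)>0$ as $r\to0$ and to $2cw(0)$ as $r\to\infty$. This is a contradiction.\qed

\section{Proof of Theorem \ref{thm:main}}

\subsection*{Lacunary dyadic towers satisfy the ergodic theorem}
Assume (b). For $y\in\Omega$, let $I_j$ be the set of $\Omega$-times $k$ for which $\pi(T^ky)$ and $\pi(y)$ agree beyond place $j$. For a.e.\ $y$ the sets $I_j$ consist of $2^j$ consecutive $\Omega$-times, and they increase to the set of all $\Omega$-times.

Say that a return has type $i$ if it starts at a point whose first zero is in place $i$. There are $2^{j-i}$ returns of type $i\le j$ inside $I_j$, and the one of type $j$ separates $I_{j-1}$ from $I_j\setminus I_{j-1}$. So these two halves have diameter $O(\sum_{i<j}2^{j-i}d_i)=o(d_j)$. Consequently, uniformly in $y$,
\[
|k|=(1+o(1))\,d_j\quad\text{for }k\in I_j\setminus I_{j-1}.
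\]

For large $n$ define $i$ by $\sqrt{d_{i-1}d_i}\le n<\sqrt{d_id_{i+1}}$. We split $W_n(1_\Omega)(y)$ into three parts.
\begin{itemize}
\item The times in $I_{i-1}$ are $o(n)$. They contribute $2^{i-1}(w(0)+o(1))$.
\item The times in $I_i\setminus I_{i-1}$ contribute $2^{i-1}(w(d_i/n)+o(1))$, because $w$ is even and $v\mapsto w(e^v)$ is uniformly continuous.
\item The remaining times contribute $O(\sum_{j>i}2^jn/d_j)=o(2^i)$.
\end{itemize}
Thus $W_n(1_\Omega)/a_n\to m(\Omega)$ a.e.\ on $\Omega$, where
\[
a_n:=\frac{2^{i-1}\big(w(0)+w(d_i/n)\big)}{m(\Omega)}.
\]
Now (a) follows from Lemma \ref{lem:ratio}.

\subsection*{The large scale structure of an orbit}
Assume (a), and fix $A\in\cF_+$. After multiplying $a_n$ by $m(A)$ we are in the setting of Section \ref{sec:orbit} with $K=1$. By Proposition \ref{prop:two}, applied to a constant sequence of systems, $w$ is even and continuous.

A \emph{tangent} at an admissible point is a limit of $\mu_{t_n}$ with $t_n\to\infty$. Lemma \ref{lem:limit} now applies to every sequence $t_n\to\infty$. So tangents are balanced, and their supports are the limits of the sets $E_{t_n}$.

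\begin{lem}\label{lem:tangent}
Every tangent is of the form $c\delta_0$ or $c(\delta_0+\delta_\lambda)$ with $\lambda\neq0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:even} it is enough to show that every tangent grows like $O(\sqrt R)$. Suppose that one does not, and put $q(t):=N(t)/\sqrt t$. Then for each $L$ there are $t_L\ge L$ and $R_L\ge1$ with $q(R_Lt_L)\ge Lq(t_L)$. By Proposition \ref{prop:two} there is also a tangent with compact support at the same point. So there is $t_L'>R_Lt_L$ with $N(Lt_L')\le2N(t_L')$, that is, $q(t_L')\ge\frac12\sqrt L\,q(Lt_L')$.

We select a P\'olya peak (cf.\ \cite{DS}). Choose $u_L\in[t_L,Lt_L']$ with $q\le2q(u_L)$ on this interval. By \eqref{eq:doub}, $R^{-1/2}\le q(Rt)/q(t)\le C\sqrt R$ for $R\ge1$. Hence $u_L/t_L\to\infty$ and $Lt_L'/u_L\to\infty$. A tangent $\mu$ along $(u_L)$ therefore satisfies $\mu(-r,r)\le C\sqrt r$ for all $r>0$. It has $0$ in its support and no atom there, contrary to Lemma \ref{lem:even}.
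\end{proof}

\begin{lem}\label{lem:scales}
There are positive integers $d_j$ with $d_{j+1}/d_j\to\infty$, and numbers $\kappa_j>0$, such that the following holds for every admissible $x$. Let $C_j(x)$ be the set of $B$-times of $x$ in $[-2d_j,2d_j]$. As $j\to\infty$, both $C_{j-1}(x)$ and $C_j(x)\setminus C_{j-1}(x)$ have diameter $o(d_j)$ and cardinality $(1+o(1))\kappa_{j-1}$, and the distance between them is $(1+o(1))d_j$.
\end{lem}

\begin{proof}
Let $k_n,k_n'$ be $B$-times of one admissible point, with $|k_n|\to\infty$ and $|k_n'|\asymp|k_n|$. A tangent along $(|k_n|)$ has at most one nonzero point in its support, so
\begin{equation}\label{eq:one}
k_n'/k_n\to1 .
\end{equation}
Fix an admissible $x_0$. Let $d_1$ be a positive $B$-time of $x_0$, and let $d_{j+1}$ be the least modulus of a $B$-time of $x_0$ which exceeds $2d_j$. By \eqref{eq:one}, $d_{j+1}/d_j\to\infty$, and the $B$-times of $x_0$ with modulus in $[d_j,2d_j]$ have modulus $(1+o(1))d_j$.

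If $\mu$ is a tangent along $(t_n)$ at any admissible point, then
\[
\lim_{n\to\infty}\frac{a(rt_n)}{a(t_n)}=\int w(y/r)\,d\mu(y)=c\,\big(w(0)+w(|\lambda|/r)\big)\qquad(r>0),
\]
where $|\lambda|=\infty$ for a single atom. This function determines $c$, by letting $r\to0$. It also determines $|\lambda|$, since $w(0)>0=w(\infty)$ and so $w$ is not invariant under any nontrivial dilation. Thus $c$ and $|\lambda|$ depend only on $(t_n)$, and not on the point.

Let $x$ be admissible. Taking for $t_n$ the moduli of $B$-times of $x$ and comparing with $x_0$, we see that each large $B$-time of $x$ has modulus $(1+o(1))d_j$ for some $j$. Taking $t_j=d_j$, we see that the tangents at $x$ along subsequences of $(d_j)$ are $c(\delta_0+\delta_{\pm1})$, with $c=1/(w(0)+w(1))$. The lemma follows from \eqref{eq:one} and (ii), with $\kappa_{j-1}:=pc\,a(d_j)$.
\end{proof}

\subsection*{Construction of the tower}
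Lemma \ref{lem:scales} describes an orbit only at scales which are large in terms of the starting point. To obtain an exact dyadic structure we replace the irregular parts of the orbit by regular ones, and then show that the resulting set has finite measure.

Given numbers $\epsilon_j>0$, say that a finite set $C\subset\ZZ$ \emph{splits at level $j$} if $C=C'\cup C''$, where both parts have diameter at most $\epsilon_jd_j$ and cardinality in $[\kappa_{j-1}/2,2\kappa_{j-1}]$, and
\[
|\min C''-\min C'-d_j|\le\epsilon_jd_j .
\]
By Egorov's theorem, a sequence of functions which tends to $0$ a.e.\ is, at a.e.\ point, eventually dominated by one fixed null sequence. So by Lemma \ref{lem:scales} we can choose $\epsilon_j\to0$ such that for a.e.\ $x\in B$ and all large $j$, $C_j(x)$ splits at level $j$, with $C_{j-1}(x)$ as one of its parts. Fix $J$ with $\epsilon_j<1/10$ and $d_j>100d_{j-1}$ for $j>J$. At these levels the two parts are uniquely determined.

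We define a tree whose nodes are sets of $B$-times of $x$. For all large $j$, $C_j(x)$ is a node of level $j$. If a node of level $j>J$ splits at level $j$, its two parts are nodes of level $j-1$. All other nodes are leaves. The leaves partition the $B$-times. Every node has a parent, so a node of level $i$ has cardinality in $[\kappa_i/2,2\kappa_i]$. If $k$ is a $B$-time of $x$, then $C_j(T^kx)=C_j(x)-k$ for large $j$. So, outside a null set, the tree depends only on the orbit.

For $i\ge J$, let $c_i$ be the measure of the set of $y\in B$ for which $0$ is the minimum of a node of level $i$. Define $b_i$ in the same way for leaves. Since $T$ preserves $m$, we have $c_J=b_J$ and $c_{i-1}=2(c_i-b_i)$ for $i>J$. Therefore
\begin{equation}\label{eq:count}
\sum_{l=J}^i2^{l-J}b_l=2^{i-J}c_i,\qquad 2^{i-1}c_{i-1}=2^ic_i\Big(1-\frac{b_i}{c_i}\Big),
\end{equation}
the second identity for those $i>J$ with $c_i>0$, which include all large $i$.

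Let $\ell(y)$ be the level of the leaf which contains $0$. The nodes of level $i$ partition the visits to $[\ell\le i]$, and the leaves of level $i$ partition the visits to $[\ell=i]$. Hence $c_i\ge m[\ell\le i]/(2\kappa_i)$ and $b_i\le2m[\ell=i]/\kappa_i$. For large $i$ this gives
\[
\frac{b_i}{c_i}\le\frac{4\,m[\ell=i]}{m[\ell\le i]}\le\frac{8\,m[\ell=i]}{m(B)},
\]
which is summable. By \eqref{eq:count}, $2^ic_i$ is bounded, and so $0<\sum_{i\ge J}2^{i-J}b_i<\infty$.

To a leaf $C$ of level $i$ attach the set of times
\[
C^*:=\min C+\Big\{\sum_{J<l\le i}e_ld_l:\ e_l\in\{0,1\}\Big\}.
\]
To any other node attach the union of the sets attached to its two parts. Call the set attached to a node of level $j$ a \emph{block} of level $j$. The subsets of $C^*$ obtained by fixing $e_{j+1},\dots,e_i$ are also called blocks of level $j$. The block attached to a node has the same minimum as that node. So a block of level $j>J$ is the union of two blocks of level $j-1$ whose minima differ by $d_j$, up to an error of $\epsilon_jd_j$. By induction it has $2^{j-J}$ elements and diameter at most $2d_j$. Its first half lies entirely before its second half, and the gap between them differs from $d_j$ by at most $\epsilon_jd_j+2d_{j-1}$.

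Let $\Omega$ be the set of points $T^kx$ for which $k$ belongs to a block. It is measurable, and since the sets $C^*$ are disjoint,
\[
m(\Omega)=\sum_{i\ge J}2^{i-J}b_i\in(0,\infty).
\]
For each $j\ge1$, the blocks of level $J+j$ partition the $\Omega$-times of an orbit into runs of $2^j$ consecutive times. For $y\in\Omega$, let the $j$-th digit of $\pi(y)$ be $0$ or $1$ according as the time $0$ lies in the first or the second half of its block of level $J+j$. Then $\pi\circ T_\Omega=\pi+1$. If the first zero of $\pi(y)$ is in place $j$, then $\varphi_\Omega(y)$ is the gap between the two halves of a block of level $J+j$. It equals $(1+o(1))d_{J+j}$, uniformly in $y$. Thus $T$ is a lacunary dyadic tower.\qed

\section{Applications to random walks along orbits and to horocyclic flows}

\subsection*{Random walks along orbits}
A conservative ergodic measure preserving map $R$ with transfer operator $\widehat R$ is \emph{pointwise dual ergodic} \cite[\S3.7]{A97} if there are constants $b_n$ such that $b_n^{-1}\sum_{j<n}\widehat R^jF\to\int F$ a.e.\ for every integrable $F$. By Aaronson's theorem an infinite system $T$ never has this property. Consider instead the simple random walk along its orbits, which is the one sided $[T,T^{-1}]$ map
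\[
R(\omega,x):=(\sigma\omega,T^{\omega_1}x)\quad\text{on }\{\pm1\}^\NN\times X .
\]
Here $\sigma$ is the shift with the fair Bernoulli measure.

\begin{cor}
For an infinite system $T$, the map $R$ is pointwise dual ergodic if and only if $T$ is a lacunary dyadic tower.
\end{cor}

\begin{proof}
Let $Z_n:=\omega_1+\dots+\omega_n$. On functions of $x$ we have $\widehat Rf=\frac12(f\circ T+f\circ T^{-1})$, so $R$ is conservative because $Z_n$ is recurrent. If $F$ is bounded and invariant and $g(x):=\int F(\omega,x)\,d\omega$, then $k\mapsto g(T^kx)$ is bounded and harmonic on $\ZZ$. So $g$ is constant. The martingale $g(T^{Z_n}x)$ converges to $F$, and hence $R$ is ergodic. By Hurewicz's ratio ergodic theorem \cite[Theorem 2.2.1]{A97}, it is enough to test pointwise dual ergodicity on $1_A(x)$ for one $A\in\cF_+$.

We have $\sum_{j<n}\mathbb P(Z_j=k)=\mathbb E|Z_n-k|-|k|=2\,\mathbb E(Z_n-|k|)_+$. So with $t=\sqrt n$,
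\[
\frac1t\sum_{j<n}\widehat R^j1_A=\sum_{k\in\ZZ}w_n(k/t)\,1_A\circ T^k,\qquad w_n(u):=2\,\mathbb E(Z_n/t-|u|)_+ .
\]
Let $w(u):=2\,\mathbb E(Z-|u|)_+$, with $Z$ standard normal. This is an even continuous kernel. By the central limit theorem and Hoeffding's inequality, $\sup_u(1+u^2)|w_n(u)-w(u)|\to0$.

Suppose that either the sum above or $W_t(1_A)$ is a.e.\ asymptotic to constants $a(t)$. For large $n$ both $w_n$ and $w$ are bounded below on $[-1,1]$, so the proof of \eqref{eq:lin} applies. It gives $\sum_k(1+k^2/t^2)^{-1}1_A\circ T^k=O(a(t))$ a.e., and the two sums differ by $o(a(t))$. The corollary now follows from Theorem \ref{thm:main} and Lemma \ref{lem:ratio}.
\end{proof}

\subsection*{Horocyclic flows}
Let $S$ be a noncompact, nonelementary, convex cocompact hyperbolic surface, with critical exponent $\delta(S)\in(0,1)$. Its horocyclic flow $(h^s)$ is conservative and ergodic for the Burger--Roblin measure $m$ \cite{B,R}. Let $f\ge0$ be continuous with compact support and $\int f\,dm>0$. Maucourant and Schapira \cite{MS} proved that $\int_{-t}^tf(h^sv)\,ds\asymp t^{\delta(S)}$ for $m$-a.e.\ $v$. For a kernel $w$, let $c_S(w)$ and $C_S(w)$ be the lower and upper limits, as $t\to\infty$, of
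\[
t^{-\delta(S)}\int_\RR w(s/t)\,f(h^sv)\,ds .
\]
For $w=1_{(-1,1)}$, Kosloff \cite{K} showed that their ratio stays away from $1$ as the surface varies. No choice of kernel removes this gap.

\begin{cor}
For every kernel $w$ and every such $S$ and $f$,
\[
c_S(w)\le(1-\epsilon(w))\,C_S(w)\quad\text{for $m$-a.e. }v .
\]
\end{cor}

\begin{proof}
Let $T:=h^1$ and $F:=\int_0^1f\circ h^s\,ds$. The weighted integral differs from $W_t(F)(v)$ by at most $\|f\|_\infty\int|dw|$. Almost every ergodic component of $T$ is conservative, and on it $F$ is integrable and $\Sigma_n(F)\asymp n^{\delta(S)}$ a.e. Since $0<\delta(S)<1$, Birkhoff's theorem shows that the component has infinite measure. On it $C_S(w)<\infty$ by \eqref{eq:tail}, and both limits are constant by Lemma \ref{lem:ratio}. If $c_S(w)=0$ there is nothing to prove. Otherwise apply Theorem \ref{thm:gap} with the regularly varying sequence $a_n=n^{\delta(S)}$.
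\end{proof}

\end{document}
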